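\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}

\title{The four vertex problem for frieze patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tabachnikov asked for which $k$ the difference of the $k$-th rows of two positive frieze patterns of the same width must change sign at least four times in a period. He proved that it must for $k=1,2$. The one known counterexample, due to Cuntz, has $k=3$ and width $5$. In this paper we answer the question for every row and every width: four sign changes are forced precisely in the first two and the last two rows. We also disprove the remaining conjecture that four sign changes are always forced for Conway--Coxeter frieze patterns, that is, for positive integer entries. There are integral counterexamples for every $k\ge 6$, and for every $k\ge 8$ there are integral examples with no sign change at all.
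\end{abstract}

\maketitle

\section{Introduction}

A frieze pattern in the sense of Coxeter \cite{Cox71} consists of finitely many staggered rows of numbers, bounded above and below by a row of $1$'s, in which every diamond of four neighbouring entries has determinant $1$. The number $w$ of rows between the two rows of $1$'s is called the width. If the entries are positive, then each row has period $n=w+3$. Conway and Coxeter \cite{CC73} showed that the patterns with positive integer entries correspond to the triangulations of an $n$-gon, while those with positive real entries describe polygons in the projective line. We refer to \cite{MG15} for a survey.

The second interpretation connects frieze patterns with the four vertex theorem, whose discrete versions assert that certain cyclic sequences attached to one or two polygons change sign at least four times; see for instance \cite{OT01}. Write $(c_{i,i+k+1})_{i\in\ZZ}$ for the $k$-th row of a frieze pattern. Tabachnikov \cite[Problem 1]{Tab18} asked for which $k$ the cyclic sequence
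\begin{equation}\label{eq:diff}
c_{i,i+k+1}-c'_{i,i+k+1}\qquad (i\in\ZZ/n\ZZ)
\end{equation}
must have at least four sign changes, whenever $(c_{i,j})$ and $(c'_{i,j})$ are positive frieze patterns of the same width.

He proved this for $k=1$ and $k=2$, and for every $k$ he proved an infinitesimal version at the frieze pattern with constant rows. The same paper contains a counterexample of Cuntz with $k=3$ and $w=5$. It leaves open the other rows and widths. It also leaves open whether the conjecture that four sign changes occur in \emph{every} row holds for Conway--Coxeter frieze patterns. We settle both questions. In \cite{Tab18} the differences (\ref{eq:diff}) are allowed to vanish. In all our examples they are non-zero, so it does not matter how zeros are counted.

In Section \ref{sec:prelim} we fix notation and recall the description of frieze patterns by Ptolemy relations.

In Section \ref{sec:real} we construct families of positive frieze patterns in which all entries of a given row, with at most one exception per period, tend to infinity. This gives the complete answer to the first question.

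\begin{Theorem}[Thm.\ \ref{thm:real}]
Let $1\le k\le w$. The sequence (\ref{eq:diff}) has at least four sign changes for all pairs of positive frieze patterns of width $w$ if and only if $k\in\{1,2,w-1,w\}$.
\end{Theorem}

There are only finitely many Conway--Coxeter frieze patterns of a given width, so no such limit is available over the integers. In Sections \ref{sec:integers} and \ref{sec:allwidths} we use instead triangulations with several zigzag-shaped branches, whose entries are expressed by Fibonacci numbers.

\begin{Theorem}[Cor.\ \ref{cor:middle}, Thms.\ \ref{thm:two} and \ref{thm:none}]\label{thm:introB}
\leavevmode
\begin{enumerate}
\item For every $k\ge 6$ and all sufficiently large $w$ there are two Conway--Coxeter frieze patterns of width $w$ for which (\ref{eq:diff}) has no zeros and exactly two sign changes.
\item If $k\ge 8$ and $w=2k-1$, or if $110\le k\le w-109$, then there are two Conway--Coxeter frieze patterns of width $w$ for which all terms of (\ref{eq:diff}) are positive.
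\end{enumerate}
\end{Theorem}

A counterexample of width $15$ which is quickly checked by hand is given in Example \ref{ex:18}. We do not claim that the bounds in Theorem \ref{thm:introB} are optimal. In particular, we do not decide whether there are integral counterexamples for $k=3,4,5$.

\section{Definitions and basic properties}\label{sec:prelim}

In this section we collect the standard facts which are used later.

\begin{Definition}
Let $n\ge 4$. A \emph{positive frieze pattern of order $n$}, or of \emph{width} $w=n-3$, is an array $\cC=(c_{i,j})$ of real numbers, indexed by the integers $i\le j\le i+n$, such that
\begin{enumerate}
\item[(i)] $c_{i,i}=c_{i,i+n}=0$ and $c_{i,i+1}=c_{i,i+n-1}=1$,
\item[(ii)] $c_{i,j}>0$ and $c_{i,j}c_{i+1,j+1}-c_{i,j+1}c_{i+1,j}=1$ for $i<j<i+n$.
\end{enumerate}
It is a \emph{Conway--Coxeter frieze pattern} if all entries are integers. The number $q_j:=c_{j-1,j+1}$ is the \emph{quiddity} at $j$.
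\end{Definition}

\begin{Remark}\label{rem:facts}
The following facts are well known, see \cite{Cox71,CC73,MG15}.
\begin{enumerate}
\item We have $c_{i,j}=c_{j,i+n}$. Hence the entries can be viewed as labels on the edges and diagonals of an $n$-gon with vertex set $\ZZ/n\ZZ$, and we write $c_{X,Y}=c_{Y,X}$ for vertices $X,Y$. A labelling by positive numbers arises in this way if and only if all edges have label $1$ and the \emph{Ptolemy relation}
\[ c_{a,c}\,c_{b,d}=c_{a,b}\,c_{c,d}+c_{a,d}\,c_{b,c} \]
holds for all vertices $a,b,c,d$ in cyclic order. Without the condition on the edges one speaks of a frieze with coefficients, see \cite[Section 3]{CHJ20}.
\item For $i<j<i+n$ we have
\begin{equation}\label{eq:rec}
c_{i,j+1}=q_j\,c_{i,j}-c_{i,j-1}.
\end{equation}
Thus $c_{i,i+m}$ is a polynomial in $q_{i+1},\dots,q_{i+m-1}$, called their \emph{continuant}.
\item Conway--Coxeter frieze patterns of order $n$ are in bijection with the triangulations of the $n$-gon. Here $q_j$ is the number of triangles at the vertex $j$, and the diagonals of the triangulation have label $1$. Gluing a new triangle onto an edge leaves all old labels unchanged and replaces two consecutive quiddities $(a,b)$ by $(a+1,1,b+1)$.
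\end{enumerate}
\end{Remark}

\noindent{\bf Convention:}
We put $m=k+1$ and call $(i,i+m)$ an \emph{$m$-diagonal}, so that the $k$-th row lists the labels of the $m$-diagonals. We say that $(i,i+m)$ \emph{passes over} the vertices $i+1,\dots,i+m-1$. By Remark \ref{rem:facts}\,(1) the rows $k$ and $w+1-k$ agree up to a shift. Therefore it suffices to consider $n\ge 2m$.

\begin{Lemma}\label{lem:continuant}
In a positive frieze pattern of order $n>m$ we have $c_{i,i+m}\le q_{i+1}\cdots q_{i+m-1}$. If these $m-1$ quiddities are all at least $2$ and not all equal to $2$, then $c_{i,i+m}>m$.
\end{Lemma}

\begin{proof}
The first claim is immediate from (\ref{eq:rec}). For the second, write (\ref{eq:rec}) as
\[ (c_{i,j+1}-c_{i,j})-(c_{i,j}-c_{i,j-1})=(q_j-2)c_{i,j}. \]
The $m$ increments $c_{i,j+1}-c_{i,j}$ with $i\le j<i+m$ start at $1$, never decrease, and increase at least once.
\end{proof}

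\begin{Example}\label{ex:fan}
The \emph{fan} with apex $0$ is the triangulation whose diagonals all end at $0$. Its labels are $c_{0,j}=1$ for $0<j<n$, and $c_{i,j}=j-i$ for $0<i<j<n$. Hence an $m$-diagonal has label $n-m$ if it passes over the apex, label $1$ if it ends at the apex, and label $m$ otherwise.
\end{Example}

\section{Frieze patterns over the positive reals}\label{sec:real}

We first show how to prescribe the orders of magnitude of the entries. The exponents below form a tropical frieze pattern, cf.\ \cite{Propp}, and the use of points on a line with gaps of different scales is the usual way of lifting such data, cf.\ \cite{SW05}. Some care is needed to make all edge labels exactly $1$.

\begin{Lemma}\label{lem:lift}
Let $n\ge 4$ and $\tau_1,\dots,\tau_n\in\RR$, and put $e_l:=\tau_l+\tau_{l+1}$. Assume that
\[ \min_{1\le l<n}e_l=0=\tau_1+\tau_n, \]
and define
\[ f(i,j):=\tau_i+\tau_j-\min_{i\le l<j}e_l\qquad(1\le i<j\le n). \]
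Then for every real $t\ge 1$ there is a positive frieze pattern of order $n$ with
\[ n^{-3}\,t^{f(i,j)}\le c_{i,j}\le n^3\,t^{f(i,j)}\qquad(1\le i<j\le n). \]
\end{Lemma}

\begin{proof}
For any positive numbers $g_1,\dots,g_{n-1}$ and $s_1,\dots,s_n$, the labels
\[ c_{i,j}:=s_is_j(g_i+\dots+g_{j-1}) \]
satisfy all Ptolemy relations. Indeed, the distances between points on a line do so, and the three terms of a Ptolemy relation acquire the same factor $s_as_bs_cs_d$. We take $g_l=t^{-e_l}$ for $l\ne2$ and $g_2=\kappa t^{-e_2}$, where $1/n\le\kappa\le1$ is to be chosen. Put $G(\kappa)=g_1+\dots+g_{n-1}$. The assumption on the $e_l$ gives $G(1)\ge1$ and $G(\kappa)\le n-1$.

If $n$ is odd, let $\kappa=1$ and $\mu=G(1)^{-1/2}$, and put $s_i=\mu t^{\tau_i}$ for odd $i$ and $s_i=\mu^{-1}t^{\tau_i}$ for even $i$. Then $c_{l,l+1}=1$ for $1\le l<n$, and $c_{1,n}=\mu^2G(1)=1$.

If $n$ is even, the intermediate value theorem gives a $\kappa\in[1/n,1]$ with $\kappa G(\kappa)=1$. Put $s_i=t^{\tau_i}$ for $i=1,2$ and $s_i=\kappa^{(-1)^i}t^{\tau_i}$ for $i\ge3$. Again $c_{l,l+1}=1$ for $1\le l<n$, and $c_{1,n}=\kappa G(\kappa)=1$.

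In both cases we have a positive frieze pattern by Remark \ref{rem:facts}\,(1). The estimate holds because $s_i$ is within a factor $n$ of $t^{\tau_i}$, and $g_i+\dots+g_{j-1}$ is within a factor $n$ of the largest of the numbers $t^{-e_l}$, $i\le l<j$.
\end{proof}

The next result is the main step of this section.

\begin{Proposition}\label{prop:degenerate}
Let $m\ge4$ and $n\ge2m$. There is a family of positive frieze patterns of order $n$, depending on $t\ge1$, such that $c_{i,i+m}\to\infty$ as $t\to\infty$ for all $i\in\ZZ/n\ZZ$ with at most one exception. The exceptional entry tends to $0$. If $n\le 3m-4$, there is no exception.
\end{Proposition}

\begin{proof}
Put $p=2m-1$ and divide the vertices into the three blocks
\[ I_1=\{1,\dots,m-1\},\qquad I_2=\{m,\dots,2m-2\},\qquad I_3=\{p,\dots,n\}. \]
We set
\[ \tau_1=-3,\qquad \tau_{m-1}=2,\qquad \tau_m=-2,\qquad \tau_{2m-2}=1, \]
and $\tau_i=4$ for the other vertices of $I_1$ and $I_2$. On $I_3$ we set
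\[ \tau_i=-1+\frac{4(i-p)}{n-p}+5(i-p)(n-i), \]
so that $\tau_p=-1$ and $\tau_n=3$. Call the six endpoints of the blocks \emph{special}. We have $|\tau_i|\le3$ at special vertices and $\tau_i\ge4$ at all others. It follows that $e_{m-1}=e_{2m-2}=0$ and that all other $e_l$ are positive. So Lemma \ref{lem:lift} applies, and we have to determine the sign of $f$ on the $m$-diagonals.

Consider first an $m$-diagonal whose endpoints $i<j$ lie in different blocks. Then $f(i,j)=\tau_i+\tau_j$, which is positive unless both endpoints are special. Writing $0$ for the vertex $n$, the special vertices are $0,1,m-1,m,2m-2,2m-1$. Two of them form an $m$-diagonal if their difference is $m$ or $n-m$. The pairs with difference at least $m$ are $\{0,2m-1\}$, which lies in $I_3$, and the following ones.
\[
\begin{array}{c|c|c|c|c|c}
\text{pair}&\{0,m\}&\{m-1,2m-1\}&\{1,2m-2\}&\{0,2m-2\}&\{1,2m-1\}\\ \hline
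\text{difference}&m&m&2m-3&2m-2&2m-2\\
f&1&1&-2&4&-4
\end{array}
\]
Since $m\ge4$ we have $2m-3>m$. Hence $f$ is positive on all $m$-diagonals between different blocks, except for a single negative value when $n=3m-3$ or $n=3m-2$.

Now consider an $m$-diagonal with both endpoints in one block. The blocks $I_1$ and $I_2$ are too short to contain it, and $n-p<n-m$. So it is of the form $(i,i+m)$ with $p\le i\le n-m$, which requires $n\ge3m-1$. The function $l\mapsto e_l$ is concave for $p\le l<n$, hence its minimum over $i\le l<i+m$ is $e_i$ or $e_{i+m-1}$. Therefore
\[ f(i,i+m)=\max(D_{i+1},-D_i), \]
where
\[ D_i:=\tau_{i+m-1}-\tau_i=(m-1)\Big(5(n+m-2i)+\frac{4}{n-p}\Big). \]
The numbers $D_i$ are non-zero and strictly decreasing. Thus $f(i,i+m)$ is positive unless $D_i>0>D_{i+1}$. This happens for at most one $i$, and then $f(i,i+m)<0$.

The two kinds of exception occur for different values of $n$, and neither occurs for $n\le3m-4$. In particular an exception requires $n>2m$, and then different $i\in\ZZ/n\ZZ$ give different $m$-diagonals.
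\end{proof}

\begin{Example}
For $m=4$ and $n=8$ we have $(\tau_1,\dots,\tau_8)=(-3,4,2,-2,4,1,-1,3)$. The entries $c_{1,5},c_{2,6},c_{3,7},c_{4,8}$ of the third row have the orders of magnitude $t,t^5,t,t$.
\end{Example}

\begin{Theorem}\label{thm:real}
Let $1\le k\le w$. The sequence (\ref{eq:diff}) has at least four sign changes for all pairs of positive frieze patterns of width $w$ if and only if $k\in\{1,2,w-1,w\}$.

More precisely, if $3\le k\le w-2$, then for \emph{every} positive frieze pattern $\cC'$ of width $w$ there is a positive frieze pattern $\cC$ of width $w$ such that (\ref{eq:diff}) has no zeros and at most one negative term.
\end{Theorem}

\begin{proof}
For $k=1,2$ four sign changes must occur by \cite[Section 3, Theorem]{Tab18}, and the cases $k=w-1,w$ follow by symmetry. If $3\le k\le w-2$, we may assume that $m\ge4$ and $n\ge2m$. We then take for $\cC$ a member of the family in Proposition \ref{prop:degenerate} with $t$ sufficiently large.
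\end{proof}

\section{Conway--Coxeter frieze patterns}\label{sec:integers}

We now turn to integer entries. We shall compare a fan with triangulations in which the $m$-diagonals have labels greater than $m$. As usual, $F_0=0$, $F_1=1$, $F_2=1,\dots$ are the Fibonacci numbers.

\begin{Definition}
Let $A,B$ be consecutive vertices, in this order, of a triangulated polygon, and let $L\ge4$. Put $Z_{-1}=B$ and $Z_0=A$. For $t=1,\dots,L-1$ glue a triangle with new vertex $Z_t$ onto the edge $Z_{t-2}Z_{t-1}$. We call the result a \emph{zigzag of length $L$} on $AB$, with \emph{tip} $Z_{L-1}$. The vertices $Z_0,\dots,Z_{L-1}$ are said to \emph{belong} to the zigzag.
\end{Definition}

\begin{Remark}\label{rem:zigzag}
\leavevmode
\begin{enumerate}
\item The edge $AB$ is replaced by the path $A,Z_2,Z_4,\dots,Z_3,Z_1,B$ with $L$ edges. So $Z_t$ lies $t/2$ steps after $A$ if $t$ is even, and $(t+1)/2$ steps before $B$ if $t$ is odd.
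\item The quiddities at $Z_1,\dots,Z_{L-1}$ are $3,\dots,3,2,1$. Those at $A$ and $B$ increase by $2$ and $1$, respectively.
\item If $Y$ is a vertex other than $Z_1,\dots,Z_{L-1}$, then the Ptolemy relation gives $c_{Z_t,Y}=c_{Z_{t-1},Y}+c_{Z_{t-2},Y}$ for $t\ge1$. Hence
\begin{equation}\label{eq:zigzag}
c_{Z_t,Y}=F_{t+1}\,c_{A,Y}+F_t\,c_{B,Y}\qquad(0\le t<L).
\end{equation}
\end{enumerate}
\end{Remark}

We attach three zigzags to one triangle. For arbitrary triangulated polygons glued around a triangle, the labels between the three pieces are computed in \cite[Section 5]{CHJ20}; Equation (\ref{eq:three}) below is the special case of zigzags.

\begin{Lemma}\label{lem:three}
Let $m\ge9$, $r=\lfloor m/3\rfloor$ and $n\ge2m$. Attach zigzags of lengths $L_1,L_2,L_3$ with sum $n$ to the edges $AB$, $BC$, $CA$ of a triangle. Assume that each $L_i$ differs by at least $r$ from both $m$ and $n-m$. Then every $m$-diagonal whose endpoints belong to different zigzags has label greater than $m$.
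\end{Lemma}

\begin{proof}
By cyclic symmetry we may assume that the endpoints are $X=Z_s$ in the zigzag on $AB$ and $Y=Z_t$ in the zigzag on $BC$, where $s,t\ge0$. By (\ref{eq:zigzag}) we have $c_{B,Y}=F_t$ and $c_{A,Y}=F_{t+1}+F_t$. A second application of (\ref{eq:zigzag}) gives
\begin{equation}\label{eq:three}
c_{X,Y}=F_{s+1}F_{t+1}+F_{s+1}F_t+F_sF_t=F_{s+t+1}+F_{s+1}F_t.
\end{equation}
The number of steps from $X$ to $Y$ is $m$ or $n-m$. Computing it from Remark \ref{rem:zigzag}\,(1) and using the assumption on the $L_i$, we find:
\[
\begin{array}{c|c|c|c}
s&t&\text{steps from $X$ to $Y$}&\text{consequence}\\ \hline
\text{even}&\text{even}&L_1+(t-s)/2&|s-t|\ge2r\\
\text{odd}&\text{odd}&L_2+(s-t)/2&|s-t|\ge2r\\
\text{odd}&\text{even}&(s+t+1)/2&s+t\ge2m-1\\
\text{even}&\text{odd}&n-L_3-(s+t+1)/2&s+t\ge2r-1
\end{array}
\]
So $s+t\ge2r-1$, and equality is only possible if $s$ is even.

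If $r\ge4$, then $c_{X,Y}\ge F_{2r}>3r+2\ge m$. If $r=3$, then $m\le11$. In this case either $s+t\ge6$ and $c_{X,Y}\ge F_7=13$, or $(s,t)$ is one of $(0,5)$, $(2,3)$, $(4,1)$, for which (\ref{eq:three}) gives $13$, $12$, $13$.
\end{proof}

This already yields counterexamples in the middle row.

\begin{Corollary}\label{cor:middle}
For every $k\ge8$ there are two Conway--Coxeter frieze patterns of width $2k-1$ for which all terms of (\ref{eq:diff}) are positive.
\end{Corollary}

\begin{proof}
Here $n=2m$. Apply Lemma \ref{lem:three} with $L_1=L_2=m-r$ and $L_3=2r$. All three lengths are at most $m-r$, so the assumption holds and the endpoints of every $m$-diagonal belong to different zigzags. Thus all $m$-diagonals have labels greater than $m$. In a fan of order $2m$ their labels are at most $m$, by Example \ref{ex:fan}.
\end{proof}

\begin{Example}\label{ex:18}
For $k=8$ we obtain the triangulation of the $18$-gon whose quiddity cycle is $(4,3,2,1,3,3)$, repeated three times. Its eighth row is $13,12,13$, repeated periodically. The eighth row of the fan, with quiddity cycle $(16,1,2,\dots,2,1)$, contains only the numbers $1$ and $9$.
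\end{Example}

For large widths we let one zigzag grow and place its tip at the apex of the fan.

\begin{Theorem}\label{thm:two}
For every $k\ge6$ and all sufficiently large $w$ there are two Conway--Coxeter frieze patterns of width $w$ for which (\ref{eq:diff}) has no zeros and exactly two sign changes.
\end{Theorem}

\begin{proof}
Let $n>6^{m-1}+m+1$. We construct patterns $\cC$ and $\cC'$ of order $n$ such that
\begin{enumerate}
\item[(a)] all quiddities of $\cC$ are at most $6$,
\item[(b)] $c'_{i,i+m}\ge n-m-1$ for the $m$-diagonals passing over $0$,
\item[(c)] $c_{i,i+m}>c'_{i,i+m}$ for all other $m$-diagonals.
\end{enumerate}
This suffices: by (a), (b) and Lemma \ref{lem:continuant}, the difference is negative on the $m-1$ consecutive $m$-diagonals passing over $0$.

\smallskip
\emph{The case $m\ge9$.} Let $\cC$ be given by three zigzags of lengths $L_1=L_2=m-r$ and $L_3=n-2m+2r$ as in Lemma \ref{lem:three}. The assumption of the lemma holds since $n-m-L_3=m-2r\ge r$ and $L_3\ge m+r$. All quiddities are at most $4$. Let $0$ be the tip of the third zigzag and let $\cC'$ be the fan with apex $0$.

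By Lemma \ref{lem:three} and Example \ref{ex:fan}, we only have to check (c) when both endpoints belong to the same zigzag. As $L_1,L_2<m$ and $L_3<n-m$, the diagonal then passes only over vertices $Z_t$, $t\ge1$, of the third zigzag. If the tip is not among them, their quiddities are all $3$, apart from at most one $2$. So the label is greater than $m$ by Lemma \ref{lem:continuant}.

\smallskip
For $m=7,8$ we use the words
\begin{align*}
W_7&=(4,2,1,3,4,3,2,1,3,5,3,2,1,3,5,3,1,2,3,6),\\
W_8&=(3,3,2,1,3,5,3,2,2,1,4,5,4,1,2,2,3,5).
\end{align*}
Repeated use of the rule $(a+1,1,b+1)\mapsto(a,b)$ turns $W_7$ into $(2,2,2,1,5)$ and $W_8$ into $(2,2,1,4)$, and then both into $(2,1,3)$. Now take a long zigzag, regarded as a triangulated polygon in its own right. Its quiddity cycle consists of $3$'s, except for two pairs of neighbouring entries $1,2$ at opposite ends. At one end we read $(2,1,3)$, after a reflection if necessary, and we replace these three entries by $W_m$. By Remark \ref{rem:facts}\,(3) this gives a Conway--Coxeter frieze pattern $\cC$, which has order $n$ for a suitable length of the zigzag. Let $0$ be the vertex with quiddity $1$ at the other end.

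By Lemma \ref{lem:continuant}, an $m$-diagonal has label greater than $m$ if it passes over no vertex of quiddity $1$. For the others, extend $W_m$ by $3$'s on both sides, and let $K_e$ be the continuant of the $m-1$ consecutive letters ending at position $e$, where $W_m$ starts at position $1$. We list $K_e$ for all those $e$ for which one of these letters is a $1$; the values are obtained from (\ref{eq:rec}).

\smallskip
\emph{The case $m=8$.} The numbers $K_4,\dots,K_{20}$ are
\[ 89,\ 13,\ 12,\ 13,\ 13,\ 25,\ 16,\ 11,\ 11,\ 11,\ 11,\ 16,\ 11,\ 11,\ 11,\ 11,\ 66. \]
All of them exceed $8$, so we can again take for $\cC'$ the fan with apex $0$.

\smallskip
\emph{The case $m=7$.} Let $\cC'$ be obtained from the fan of order $n-1$ with apex $0$ by gluing on one triangle, in such a way that the new vertex is at the position of the $14$th letter of $W_7$. By Example \ref{ex:fan}, condition (b) holds. A $7$-diagonal passing over the new vertex is a $6$-diagonal of the fan and has label $6$. A $7$-diagonal ending at the new vertex has label $6+7=13$ by the Ptolemy relation. The remaining $7$-diagonals not passing over $0$ have label $7$ or $1$. Writing $K'_e$ for the label in $\cC'$ corresponding to $K_e$, we get
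\[
\begin{array}{c|cccccccccc}
e&3&4&5&6&7&8&9&10&11&12\\ \hline
K_e&55&13&12&13&13&12&8&8&8&18\\
K'_e&7&7&7&7&7&7&7&7&7&7
\end{array}
\]
\[
\begin{array}{c|cccccccccc}
e&13&14&15&16&17&18&19&20&21&22\\ \hline
K_e&16&11&11&8&7&7&8&14&14&82\\
K'_e&13&6&6&6&6&6&6&13&7&7
\end{array}
\]
and (c) follows.
\end{proof}

\section{Rows without sign changes}\label{sec:allwidths}

In this section we show that for rows far enough from the boundary of the pattern, all sign changes can be avoided over the integers, whatever the width.

\begin{Theorem}\label{thm:none}
If $110\le k\le w-109$, then there are two Conway--Coxeter frieze patterns of width $w$ for which all terms of (\ref{eq:diff}) are positive.
\end{Theorem}

\begin{proof}
We may assume that $m>110$ and $n\ge2m$. Put $N=\lceil n/(0.85\,m)\rceil$. Then $N\ge3$ and
\[ 0.56\,m<0.85\,m\cdot\frac{N-1}{N}<\frac nN\le0.85\,m. \]
Rounding $n/N$ up or down, we can therefore write $n$ as a sum of $N$ integers between $0.55\,m$ and $0.9\,m$. Attach zigzags of these lengths to the $N$ edges of a fan with $N$ vertices, and let $\cC$ be the resulting pattern of order $n$. We call the vertices of the original fan \emph{corners}, and we let its apex be the vertex $0$. Let $\cC'$ be the fan of order $n$ with apex $0$.

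For a vertex $i=Z_t$ belonging to the zigzag on $AB$, define weights $\omega_i(A)=F_{t+1}$ and $\omega_i(B)=F_t$, and put $\omega_i(P)=0$ for all other corners $P$. The vertex $i$ is $d_i:=\lceil t/2\rceil$ steps away from a corner. Since $F_{2d-1}\ge2^{d-1}$ for $d\ge1$, every non-zero weight $\omega_i(P)$ is at least $2^{d_i-1}$.

Let $j=i+m$, and view the corners as an $n$-periodic subset of $\ZZ$. The difference of two corners is either at most $0.9\,m$ or at least $1.1\,m$, hence $d_i+d_j\ge m/10$. All zigzags are shorter than $m$, so $i$ and $j$ belong to different zigzags. Applying (\ref{eq:zigzag}) twice gives
\[ c_{i,j}=\sum_{P,Q}\omega_i(P)\,\omega_j(Q)\,c_{P,Q}, \]
where $P$ and $Q$ run through the $N$ corners. As $2^{m/10-2}\ge4m$ for $m\ge110$, we conclude that
\begin{equation}\label{eq:weights}
c_{i,j}\ge4m\,c_{P,Q}\qquad\text{whenever }\omega_i(P)\,\omega_j(Q)\ne0.
\end{equation}

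Taking for $P$ and $Q$ the initial corners of the two zigzags, we obtain $c_{i,j}\ge4m$. By Example \ref{ex:fan} this exceeds $c'_{i,j}$ if the diagonal does not pass over $0$. It also does so if $N\le4$, because then $n-m\le2.4\,m$.

Finally, let $N\ge5$ and $-m<i<0<j<m$. Let $P$ be the last corner with $P\le i$ and let $Q$ be the first corner with $Q\ge j$. Their weights are non-zero. Moreover, $P$ is the first or second corner before the apex, and $Q$ is the first or second corner after it. Example \ref{ex:fan}, applied to the fan with $N$ vertices, gives $c_{P,Q}\ge N-4$. Now (\ref{eq:weights}) yields
\[ c_{i,j}\ge4m(N-4)>0.85\,mN-m\ge n-m=c'_{i,j}, \]
which completes the proof.
\end{proof}

\end{document}
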